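\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\agr}{\operatorname{agr}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\hphi}{\widehat\phi}

\title{Efficient Reconstruction below the Kesten--Stigum Threshold\\ in the Degree-Corrected Stochastic Block Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the assortative Degree-Corrected Stochastic Block Model on $n$ vertices, with constant average degree, unobserved i.i.d.\ weights of finite variance, and a growing number $q$ of communities. Let $\lambda_1>\lambda_2>0$ be its mean eigenvalues. Without weights, efficient reconstruction is believed to require the Kesten--Stigum condition $\lambda_2^2>\lambda_1$ whenever $q\ll\sqrt n$. We show that heavy tails remove this barrier.

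If the weights have tail $x^{-2}$ up to logarithmic factors, then polylogarithmically many communities suffice for the hard phase to disappear. A polynomial-time algorithm reconstructs the communities as soon as $\lambda_2>1$, which is the information-theoretic threshold, and its accuracy is arbitrarily close to optimal.

For tail $x^{-\beta}$ and $q=n^\chi$, the Kesten--Stigum threshold can be beaten once $\chi>(\beta-2)/(2\beta-2)$. We find the threshold that replaces it, and prove a matching lower bound for polynomials of degree $n^{c}$.
\end{abstract}

\section{Introduction}

Large networks tend to have many communities, and their degrees tend to be very uneven. The theory of community detection is most complete when neither is the case. In the sparse Stochastic Block Model (SBM) \cite{HLL} with a fixed number of communities, efficient algorithms work above the Kesten--Stigum threshold. With enough communities, exhaustive search also works well below it. The regime in between is conjectured to be computationally hard \cite{DKMZ}.

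The Degree-Corrected Stochastic Block Model (DC-SBM) \cite{KN} allows uneven degrees. Gulikers, Lelarge and Massouli\'e \cite{GLM} gave a condition under which reconstruction in this model is impossible, and pointed to the hardness of the intermediate regime as an open problem. We address this problem when the number of communities grows. The answer depends on the tail of the degrees. For the heaviest tails of finite variance, the whole intermediate regime is easy.

The model is as follows. Fix $d>0$, $\rho\in(0,1)$ and a law $\nu$ on $[\phi_{\min},\infty)$, where $\phi_{\min}>0$. Write $\Phi^{(k)}$ for the $k$-th moment of $\nu$ and $\bar\nu(x)=\nu([x,\infty))$. We always assume $\Phi^{(2)}<\infty$. Each of $n$ vertices independently receives a uniform spin $\sigma_v\in\{1,\dots,q\}$ and an independent weight $\phi_v$ with law $\nu$. Given these, each pair $uv$ is independently an edge of $G$ with probability
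\[
P_{uv}=\min\Big\{1,\frac{\phi_u\phi_v}{n}Q_{uv}\Big\},\qquad
Q_{uv}=\begin{cases}a=d(1+(q-1)\rho)&\text{if }\sigma_u=\sigma_v,\\ b=d(1-\rho)&\text{otherwise.}\end{cases}
\]
Throughout, $q=q(n)\to\infty$, and the mean community size $N=n/q$ is at least a fixed positive power of $n$. Algorithms know the parameters and see $G$. They do not see the weights.

The mean eigenvalues are
\[
\lambda_1=\frac{a+(q-1)b}{q}\Phi^{(2)}=d\Phi^{(2)},\qquad \lambda_2=\frac{a-b}{q}\Phi^{(2)}=\rho\lambda_1 .
\]
The Kesten--Stigum condition $\lambda_2^2>\lambda_1$ reads $\lambda_2\rho>1$. The impossibility condition of \cite{GLM}, namely $(a-b)^2\Phi^{(2)}\le q(a+b)$, reads $\lambda_2\le 1+2(1-\rho)/(q\rho)$. For large $q$ the intermediate regime is therefore
\[
1<\lambda_2\le 1/\rho .
\]

\subsection{Our results}

\begin{definition}
The \emph{agreement} of a reconstruction $\widehat\sigma\in\{1,\dots,q\}^n$ is
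\[
\agr(\widehat\sigma)=\max_{\pi}\frac1n\sum_{v}\one\{\widehat\sigma_v=\pi(\sigma_v)\},
\]
where $\pi$ ranges over permutations of the spins. We call $\widehat\sigma$ \emph{positively correlated} with $\sigma$ if there is $c>0$ such that $\agr(\widehat\sigma)\ge 1/q+c$ with probability tending to one (w.h.p.).
\end{definition}

In Section~\ref{sec:tree} we define a number $p^*=p^*(d,\rho,\nu)$ through percolation on a branching process. It bounds what any method can achieve.

\begin{proposition}\label{prop:upper}
Every reconstruction based on $G$ and the weights satisfies $\limsup\E\agr(\widehat\sigma)\le p^*$. Moreover, $p^*>0$ if and only if $\lambda_2>1$. In particular, no reconstruction is positively correlated when $\lambda_2\le1$.
\end{proposition}

\begin{definition}
Reconstruction is \emph{easy} if, for every $\varepsilon>0$, there is a randomized polynomial-time algorithm whose output is positively correlated with $\sigma$ and satisfies $\liminf\E\agr(\widehat\sigma)\ge p^*-\varepsilon$.
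\end{definition}

Our first main result says that there need not be any hard phase.

\begin{theorem}\label{thm:nogap}
Assume that $\bar\nu(x)\ge x^{-2}(\log x)^{-A}$ for some constant $A$ and all large $x$. If $\lambda_2>1$, there is a constant $C$ such that reconstruction is easy whenever $q\ge(\log n)^C$.
\end{theorem}

Laws of finite variance with such a tail exist for every $A>1$. For them, the large-$q$ limit of the bound in \cite{GLM} is the exact threshold, and it is attained in polynomial time. The Kesten--Stigum ratio $\lambda_2^2/\lambda_1=\lambda_2\rho$ can be arbitrarily small.

Our second main result covers all power laws of finite variance. Its negative part uses the low-degree criterion of \cite{SW,CMSW}.

\begin{theorem}\label{thm:phase}
Assume that $\bar\nu(x)=x^{-\beta+o(1)}$ with $\beta>2$, and that $q=n^{\chi+o(1)}$ with $0<\chi<1$. Put
\[
\theta^*=\Big(1-\frac2\beta\Big)\frac{1-\chi}{\chi}.
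\]
\begin{enumerate}
\item[(i)] If $\lambda_2\rho^{\theta^*}>1$, then reconstruction is easy.
\item[(ii)] If $\lambda_2\rho^{\min(\theta^*,1)}<1$, then there is $c>0$ such that, for $X=\one\{\sigma_1=\sigma_2\}-1/q$,
\[
\sup_f\frac{\E[fX]}{\sqrt{\E[f^2]\,\E[X^2]}}\to0 .
\]
The supremum is over polynomials $f$ of degree at most $n^c$ in the entries of the adjacency matrix. Their coefficients may depend on the weights.
\end{enumerate}
\end{theorem}

We have $\theta^*<1$ exactly when
\[
\chi>\chi^*(\beta):=\frac{\beta-2}{2\beta-2}.
\]
In this range (i) and (ii) match, at a threshold strictly below Kesten--Stigum. For $\chi\le\chi^*$, part (ii) says that low-degree polynomials cannot beat Kesten--Stigum. Note that $\chi^*(\beta)<1/2$ for every finite $\beta$, that $\chi^*(3)=1/4$, and that $\chi^*(\beta)\to0$ as $\beta\downarrow2$.

Part (ii) is a statement about polynomials, not about all efficient algorithms. We also make no claim about a fixed number of communities.

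Both positive results come from the following theorem.

\begin{theorem}\label{thm:alg}
Let $\theta>0$ satisfy $\lambda_2\rho^\theta>1$, and put $y=(n/q^{1+\theta})^{1/2}$. Assume that $y$ is at least a fixed positive power of $n$, and that, for large $n$,
\begin{equation}\label{eq:tail}
x^2\bar\nu(x)\ge q^{-\theta}\qquad\text{for all }1\le x\le y .
\end{equation}
There is $C=C(d,\rho,\nu,\theta)$ such that reconstruction is easy if $q\ge(\log n)^C$.
\end{theorem}

\subsection{General proof idea}

Take a set $S$ of vertices from one community, with total weight $W$, and a vertex $v$ of weight $x$. If $v$ lies in that community, about $xW\lambda_2^r/N$ paths of length $r$ join $v$ to $S$ inside the community. If it does not, about $xW\lambda_1^r/n$ paths of length $r$ join $v$ to $S$ altogether. When $xW\approx Nq^{-\theta}$, we can choose $r$ to make the first number large and the second small precisely if $\lambda_2\rho^\theta>1$. Short paths then tell us whether $v$ belongs with $S$.

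The test depends only on the product $xW$. We start with a single hub of weight about $y$, and use it to find the other hubs of that size in its community. Together they have a larger total weight, so they can test lighter hubs, and so on. Condition \eqref{eq:tail} says that this cascade never stalls. It recovers exactly the spins of hubs down to polylogarithmic weight. These hubs identify a positive fraction of the ordinary vertices, and a local rule then gives optimal accuracy.

For the lower bound, we expand over small subgraphs. The coefficient of a subgraph is a mixed difference of a connection probability in the random-cluster model. The FKG inequality gives one bound on it that is sharp in both regimes of Theorem~\ref{thm:phase}(ii).

\subsection{Background}

For two communities, Kesten--Stigum is the exact threshold, both without weights \cite{Mas,MNS1,MNS2} and with them \cite{GLM,GLM2}. For fixed $q$ it is attained efficiently in the ordinary SBM \cite{BLM,AS}. For large $q$ it can be crossed in exponential time \cite{AS,BMNN}. Low-degree polynomials fail below it \cite{HS,SoW}.

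The closest work is that of Chin, Mossel, Sohn and Wein \cite{CMSW} on the ordinary SBM with growing $q$. They prove low-degree hardness below Kesten--Stigum for $q\ll\sqrt n$, and beat that threshold for $q\gg\sqrt n$ by counting non-backtracking walks. Carpentier, Giraud and Verzelen \cite{CGV} develop the regime $q\ge\sqrt n$ further. Putting $\beta=\infty$ in Theorem~\ref{thm:phase} formally gives $\chi^*=1/2$ and the curve $\lambda_1\rho^{1/\chi}=1$ that appears in those papers. Our test for a single pair of vertices rests on the same comparison of path counts. The cascade is what takes it from $\sqrt n$ communities down to polylogarithmically many.

The condition $\lambda_2>1$ governs broadcasting on trees with large alphabets \cite{Mos,Lee}. Its use in block models with some revealed labels is studied in \cite{KMS}. Our algorithm is given no labels. Passing from heavy to light vertices is a known device in bootstrap percolation \cite{AF} and seeded graph matching \cite{YXL}. Improving a rough partition by a local rule goes back to \cite{MNS3}. Our lower bound uses the duality method of \cite{SW,SoW}.

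\subsection{Outline and differences with the ordinary model}

Section~\ref{sec:tree} treats the branching process and defines $p^*$. Section~\ref{sec:coupling} couples it to the graph and proves Proposition~\ref{prop:upper}. These two steps follow the plan of \cite{GLM}, but we need them for growing $q$ and with only two moments.

Section~\ref{sec:hubs} contains the cascade, which has no counterpart in the ordinary SBM. Section~\ref{sec:all} completes the positive results. Section~\ref{sec:low} proves the lower bound and can be read on its own.

We write $\ell=\log n$. The constants $c,C>0$ do not depend on $n$ and may change from line to line. Inequalities are meant for large $n$.

\section{Percolation on the branching process}\label{sec:tree}

Let $T$ be the following random tree. The root $o$ has a weight with law $\nu$. A vertex of weight $\phi$ has $\mathrm{Poi}(d\Phi^{(1)}\phi)$ children, whose weights are i.i.d.\ with the size-biased law $x\,\nu(\mathrm dx)/\Phi^{(1)}$. Each edge is independently \emph{open} with probability $\rho$, and each open cluster receives an independent uniform spin. Beyond its first generation, the open cluster of $o$ is a Galton--Watson tree with mean $\lambda_2$.

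Let $T_R$ be $T$ up to depth $R\ge1$. Let $\Pi_R$ be the partition of the vertices at depth $R$ according to open clusters. We put
\[
p_R=\E\max_{B\in\Pi_R}\P(o\text{ is joined to $B$ by an open path}\mid T_R,\Pi_R),\qquad p^*=\inf_Rp_R .
\]
An empty maximum is zero. If $\lambda_2\le1$, the cluster of $o$ is a.s.\ finite, so $p^*=0$. If $\lambda_2>1$, then with positive probability two edge-disjoint infinite open paths start at $o$. On this event the maximum is $1$ for every $R$, so $p^*>0$.

We now compute the conditional probabilities. Fix $T_R$ and a set $\Sigma$ of its vertices. Call $s\in\Sigma$ \emph{visible} if no strict ancestor of $s$ lies in $\Sigma$. Remove everything below the visible vertices, and condition percolation on the remaining tree so that no two visible vertices are joined. Let $\pi_\Sigma(s)$ be the probability that $o$ is joined to $s$, and $\pi_\Sigma(\varnothing)$ the probability that it is joined to no visible vertex. Put $\pi_\Sigma(s)=0$ if $s$ is not visible.

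The \emph{hull} of a set of vertices is the smallest subtree containing it. Let $\Sigma_R$ be the union of the vertex sets of the hulls of the blocks of $\Pi_R$. Conditioning on $\Pi_R$ means that the hulls are open and that no two of them are joined. The second constraint factorizes over the pieces obtained by cutting $T_R$ at $\Sigma_R$. Distinct visible vertices lie in distinct hulls. Hence $\pi_{\Sigma_R}$ is the conditional law of the hull to which $o$ is joined, and
\begin{equation}\label{eq:pR}
p_R=\E\max_{s\in\Sigma_R}\pi_{\Sigma_R}(s).
\end{equation}

Our algorithm will know only a part of $\Sigma_R$. The next lemma shows that this costs little, however that part is selected.

\begin{lemma}\label{lem:stable}
Let $\Sigma'\subset\Sigma$, and let $\widehat s$ maximize $\pi_{\Sigma'}$ over $\Sigma'$. Then
\[
\pi_\Sigma(\widehat s)\ge\max_{s\in\Sigma}\pi_\Sigma(s)-2\pi_\Sigma(\Sigma\setminus\Sigma'),
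\]
where the left-hand side is read as $0$ if $\Sigma'$ is empty.
\end{lemma}

\begin{proof}
The claim is immediate if $o\in\Sigma$ or $\Sigma'$ is empty, so assume otherwise. For a vertex $u$, consider the allowed configurations below $u$. Let $B_u$ be the total probability of those joining $u$ to a visible vertex, and $A_u$ that of the others. For visible $u$ we have $A_u=0$ and $B_u=1$. For other $u$, with $w$ ranging over its children,
\[
A_u=\prod_w\big(A_w+(1-\rho)B_w\big),\qquad
z_u:=\frac{B_u}{A_u}=\sum_w\frac{\rho z_w}{1+(1-\rho)z_w}.
\]
Here $z_w=\infty$ for visible $w$. Following the recursion along the path from $o$ to a visible $s$ gives
\begin{equation}\label{eq:pi}
\pi_\Sigma(\varnothing)=\frac1{1+z_o},\qquad
\pi_\Sigma(s)=\frac1{1+z_o}\cdot\frac{\rho}{1-\rho}\prod_{u}\frac{\rho}{1+(1-\rho)z_u},
\end{equation}
where $u$ ranges over the interior vertices of that path.

Each $z_u$ is increasing in $\Sigma$, and the expressions in \eqref{eq:pi} are decreasing in the $z_u$. So $\pi_{\Sigma'}\ge\pi_\Sigma$ on $\Sigma'\cup\{\varnothing\}$. The total variation distance between these two probability measures is therefore at most $\pi_\Sigma(\Sigma\setminus\Sigma')$, and the claim follows.
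\end{proof}

\section{Coupling with the graph}\label{sec:coupling}

We compare $G$, rooted at a uniform vertex, with a graph $\widetilde G$ built around $T_R$. Give the vertices of $T_R$ distinct uniformly random names in $\{1,\dots,n\}$, which is possible w.h.p. Call those at depth less than $R$ \emph{interior}. Give each unused name a fresh spin and weight. Finally, join each pair of non-interior vertices $u,w$ independently with probability $P_{uw}$.

\begin{lemma}\label{lem:coupling}
For fixed $R$, the total variation distance between the rooted graphs $G$ and $\widetilde G$, with all their spins and weights, tends to zero.
\end{lemma}

\begin{proof}
In $T$, the spins and weights of the children $w$ of $u$ form a Poisson process. Its intensity is $\phi_u\phi_wQ_{uw}$ with respect to the law of $(\sigma_w,\phi_w)$, and its total mass is $d\Phi^{(1)}\phi_u$. The size and the weights of $T_R$ have laws that do not depend on $n$, and $a/n\to0$. Hence the likelihood ratio of $G$ with respect to $\widetilde G$, evaluated at $\widetilde G$, is w.h.p.
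\[
(1+o(1))\prod_{u\text{ interior}}e^{d\Phi^{(1)}\phi_u}\prod_{w\notin T_R}(1-P_{uw}).
\]
Given $T_R$, the numbers $p_w=\phi_u\phi_wQ_{uw}/n$, for $w\notin T_R$, are i.i.d. They satisfy
\[
\E\sum_wp_w\to d\Phi^{(1)}\phi_u,\qquad \E\sum_wp_w^2=O(\phi_u^2q/n)\to0 .
\]
So the likelihood ratio tends to $1$ in probability, which proves the lemma.
\end{proof}

In $\widetilde G$, the states of the edges of $T_R$ affect the rest of the graph only through the spins at depth $R$. Thus:
\begin{equation}\label{eq:indep}
\begin{gathered}
\text{given $(T_R,\Pi_R)$, these states are independent of}\\
\text{the graph, the weights and the non-interior spins.}
\end{gathered}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
The statement about the sign of $p^*$ was proved in Section~\ref{sec:tree}. For the bound, we first remove the permutation. Put each vertex in a set $U$ independently with probability $N^{-1/2}$, and reveal $\sigma_U$. We have $\E|U|=q\sqrt N\gg\log q!$. By a Chernoff bound, the agreement on $U$ approximates the true agreement within $o(1)$ for all permutations at once. Choosing the best permutation on $U$ gives an estimator $\widetilde\sigma$, based on $(G,\phi,U,\sigma_U)$, with
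\[
\E\agr(\widehat\sigma)\le\P(\widetilde\sigma_o=\sigma_o)+o(1).
\]

Now replace $G$ by $\widetilde G$. W.h.p.\ $U$ misses $T_R$, and distinct blocks of $\Pi_R$ have distinct spins. If $o$ is joined to no block, its spin is uniform given the data. By \eqref{eq:indep}, $\P(\widetilde\sigma_o=\sigma_o)\le p_R+1/q+o(1)$. This holds for every $R$.
\end{proof}

\section{Exact reconstruction of the hubs}\label{sec:hubs}

In this section and the next we work under the assumptions of Theorem~\ref{thm:alg}. The aim here is to sort the hubs into communities without error.

\subsection{Parameters and hubs}

The condition $\lambda_2\rho^\theta>1$ says that $\lambda_2^{1+\theta}>\lambda_1^\theta$. So we can fix $\delta\in(0,1)$, $K<\infty$ and $\Lambda>1$ with
\[
\Lambda<\Lambda_1:=(1-\delta)d\rho\,\E[\phi_1^2\one\{\phi_1\le K\}],\qquad \Lambda^{1+\theta}>\lambda_1^\theta .
\]
Fix $\kappa$ strictly between $\theta/\log\Lambda$ and $(1+\theta)/\log\lambda_1$, and put $r=\lceil\kappa\log q\rceil$. For some $\eta>0$,
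\begin{equation}\label{eq:r}
\Lambda^r\ge q^{\theta+\eta},\qquad\lambda_1^r\le q^{1+\theta-\eta}.
\end{equation}
We take the constant in Theorem~\ref{thm:alg} to be $11/\eta$, so that $q^\eta\ge\ell^{11}$.

Let $V_1$ be the first $\lceil\delta n\rceil$ vertices and $V_0$ the rest. We look for hubs in $V_1$ and join them by paths through $V_0$. Let $\mathcal F_1$ be the $\sigma$-field generated by the spins, weights and edges inside $V_1$. For $v\in V_1$, let $\deg_1(v)$ be its number of neighbours in $V_1$, and estimate its weight by
\[
\hphi_v=\max\Big\{\ell^2,\frac{4\deg_1(v)}{\delta b\phi_{\min}}\Big\}.
\]
Put $x_i=2^{-i}y/\ell$, and let $I$ satisfy $\ell^4\le x_I<2\ell^4$. Note that $x_0^2=Nq^{-\theta}/\ell^2$. For a large constant $C_1$, the \emph{hubs of level} $i\in\{0,\dots,I\}$ are
\[
H_i=\{v\in V_1:\ x_i\le\hphi_v\le C_1\sqrt N\}.
\]
These sets are observable. For the analysis, we also put
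\[
H_i^j=\{v\in H_i:\sigma_v=j\},\qquad\Gamma_j=\{w\in V_0:\sigma_w=j,\ \phi_w\le K\}.
\]
The main result of the section is the following.

\begin{proposition}\label{prop:cascade}
A randomized polynomial-time algorithm w.h.p.\ outputs the partition $\{H_I^1,\dots,H_I^q\}$ of $H_I$.
\end{proposition}

Its proof comes at the end of the section. We first record some typical properties.

\begin{lemma}\label{lem:regular}
The following hold w.h.p.
\begin{enumerate}
\item[(a)] $\phi_v\le\hphi_v\le C_1\max(\phi_v,\ell^2)$ for all $v\in V_1$, and $|H_I|=o(n)$.
\item[(b)] $|H_i^j|\ge4^i$ for all $i\le I$ and all $j$.
\item[(c)] $\frac an\sum_{w\in\Gamma_j}\phi_w^2\ge\Lambda_1-o(1)$ for all $j$. In particular, $|\Gamma_j|\ge cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Phi^{(2)}<\infty$, all weights are w.h.p.\ at most $\sqrt n$. Given $\phi_v\le\sqrt n$, the variable $\deg_1(v)$ is binomial with mean between $\delta b\phi_{\min}\phi_v/2$ and $d\Phi^{(1)}\phi_v$. Chernoff bounds give the inequalities in (a), with failure probability $e^{-c\ell^2}$ per vertex. Every hub then has weight at least $\ell^4/C_1$, so there are $o(n)$ hubs.

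Under (a), $H_i$ contains all $v\in V_1$ with $x_i\le\phi_v\le\sqrt N$. By \eqref{eq:tail} and Markov's inequality,
\[
\nu([x_i,\sqrt N])\ge\frac{q^{-\theta}}{x_i^2}-\frac{\Phi^{(2)}}N=\frac{4^i\ell^2-\Phi^{(2)}}N .
\]
The number of such vertices with spin $j$ is binomial with mean at least $\delta4^i\ell^2/2$. A Chernoff bound and a union bound give (b).

The sum in (c) consists of independent bounded terms, and its mean is of order $N$. Since $a/q\to d\rho$, the same argument gives (c).
\end{proof}

\subsection{Short paths}

To put hubs of different weights on an equal footing, the algorithm draws independent uniform variables $U_{uw}\in[0,1]$ for $u\in V_1$ and $w\in V_0$. An edge $uw$ is \emph{$x$-usable} if $U_{uw}\le x/\hphi_u$. Given $\mathcal F_1$ and all spins and weights, Lemma~\ref{lem:regular}(a) implies
\begin{align}
\P(uw\text{ is an $x$-usable edge})&\le x\phi_wQ_{uw}/n,\label{eq:up}\\
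\P(uw\text{ is an $x$-usable edge})&\ge cx/N\qquad\text{if }u\in H_I^j,\ w\in\Gamma_j,\ x\le\hphi_u.\label{eq:down}
\end{align}
For \eqref{eq:down} we used $\hphi_u\le C_1\phi_u$ and $\phi_u\phi_wa/n=O(N^{-1/2})$.

Call $(S,x)$ \emph{admissible with spin $j$} if, for some $i$, the set $S\subset H_i^j$ has $4^i$ elements and $x\in\{x_i,x_{i+1}\}$ is at least $x_I$. Its effective weight $W=x|S|$ satisfies
\begin{equation}\label{eq:W}
x_0/2\le W\le N,\qquad x_0^2/4\le xW\le x_0^2 .
\end{equation}
A \emph{short path} from $v\in V_1\setminus S$ to $S$ is a path $v,w_0,\dots,w_h,u$ with $0\le h\le r$, all $w_t\in V_0$ and $u\in S$, whose last edge is $x$-usable. It is \emph{thin} if its first edge is also $x$-usable. Short paths are \emph{disjoint} if they share no vertex of $V_0$.

In the three lemmas below, $(S,x)$ is $\mathcal F_1$-measurable and admissible with spin $j$. The first says that vertices of other communities have few short paths to $S$.

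\begin{lemma}\label{lem:false}
Condition on $\mathcal F_1$, and assume Lemma~\ref{lem:regular}(a). If $\sigma_v\ne j$, the probability that there are $k$ disjoint thin short paths from $v$ to $S$ is at most $q^{-\eta k}/k!$. If $\phi_v\le x$, the same bound holds without the word ``thin''.
\end{lemma}

For the other two, condition on $\mathcal F_1$ and on all spins and weights, and assume all parts of Lemma~\ref{lem:regular}. The remaining pairs of vertices are then independent, and we examine them as needed.

\begin{lemma}\label{lem:growth}
Let $\Gamma\subset\Gamma_j$ with $|\Gamma_j\setminus\Gamma|=o(N)$. Let $A\subset\Gamma$ have total weight at least $m$, where $m\ge x\ell^{-9/2}$. Suppose that no pair inside $\Gamma$, or between $\Gamma$ and $S$, has been examined. There is an exploration that uses at most $Nn^{-c}$ vertices of $\Gamma$ and examines only pairs containing a used vertex. With probability at least
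\[
\prod_{t\ge0}\big(1-e^{-cm\Lambda^t}\big)-e^{-c\ell^4},
\]
it finds a path $w_0,\dots,w_r$ of used vertices, with $w_0\in A$, and an $x$-usable edge from $w_r$ to $S$.
\end{lemma}

\begin{lemma}\label{lem:true}
Let $v\in H_I^j\setminus S$ have $\hphi_v\ge x$. With probability at least $1-n^{-10}$, for every $F\subset V_0$ with $|F|\le\lceil\ell\rceil(r+1)$, some thin short path from $v$ to $S$ avoids $F$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:false}]
Put $Y_{uw}=q\one\{\sigma_u=\sigma_w\}-1$, so that $Q_{uw}=d(1+\rho Y_{uw})$. Averaging over $\sigma_w$ gives
\begin{equation}\label{eq:series}
\E_{\sigma_w}[(1+sY_{vw})(1+tY_{wu})]=1+stY_{vu}.
\end{equation}
The spins and weights in $V_0$ are independent of $\mathcal F_1$, and $Y_{vu}=-1$ for $u\in S$. By \eqref{eq:up}, the expected number $\mu$ of thin short paths therefore satisfies
\[
\mu\le\sum_{h=0}^r\frac{xWd}{n}\lambda_1^{h+1}(1-\rho^{h+2})\le\frac{Cx_0^2q^{1+\theta-\eta}}n=\frac{Cq^{-\eta}}{\ell^2}\le q^{-\eta}.
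\]
Disjoint paths occur independently, so the expected number of unordered $k$-tuples of them is at most $\mu^k/k!$. If $\phi_v\le x$, the bound \eqref{eq:up} holds for the first edge without thinning.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:growth}]
Put $Z=N\ell^4/W$ and $m_t=\min(m\Lambda^t,Z)$. By \eqref{eq:W}, we have $\ell^4\le Z\le Nn^{-c}$ and $Z\le4x\ell^6q^\theta$. By \eqref{eq:r}, we have $m\Lambda^r\ge x\ell^{13/2}q^\theta$. Hence $m_r=Z$.

We build disjoint sets $A_0,\dots,A_r\subset\Gamma$, where $A_t$ has total weight in $[m_t,m_t+K]$. Their elements are the used vertices. Choose $A_0\subset A$. Given $A_0,\dots,A_t$, examine all pairs between $A_t$ and the unused part of $\Gamma$. The total weight of the neighbours found is a sum of independent variables in $[0,K]$. Since $Z=o(N)$ and only $o(N)$ vertices of $\Gamma_j$ are unavailable, its mean is at least
\[
\sum_{w\text{ unused}}\phi_w\big(1-e^{-\phi_wm_ta/n}\big)\ge(\Lambda_1-o(1))m_t .
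\]
By a Chernoff bound, it is at least $\Lambda m_t$ with probability at least $1-e^{-cm_t}$. In that case choose $A_{t+1}$ among these neighbours. Otherwise stop. No pair is examined twice.

Finally, examine the pairs between $A_r$ and $S$. As $|A_r|\ge Z/K$, inequality \eqref{eq:down} shows that there is no $x$-usable edge with probability at most $e^{-cZW/N}=e^{-c\ell^4}$. Multiplying the success probabilities gives the claim, because $r=O(\ell)$ and the steps with $m_t=Z$ each fail with probability at most $e^{-c\ell^4}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:true}]
Fix $F$. Let $A$ be the set of vertices of $\Gamma_j\setminus F$ joined to $v$ by an $x$-usable edge. By \eqref{eq:down}, it has weight at least $cx$ with probability at least $1-e^{-cx}$. Recall that $x\ge\ell^4$. Lemma~\ref{lem:growth} now gives the required path, except with probability $e^{-c\ell^4}$. There are only $e^{O(\ell^3)}$ choices of $F$.
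\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cascade}]
To \emph{test} $v$ against $(S,x)$, repeatedly use breadth-first search to find a thin short path disjoint from those found before. Accept if $\lceil\ell\rceil$ paths are found.

For each $u\in H_0$, run the following cascade, starting with $S_0=\{u\}$. At step $i=0,\dots,I-1$, test every $v\in H_{i+1}\setminus S_i$ against $(S_i,x_{i+1})$. Let $L_{i+1}$ consist of $S_i$ and the accepted vertices. Let $S_{i+1}$ be the first $4^{i+1}$ elements of $L_{i+1}$. Output the distinct sets $L_I$ obtained in this way.

Consider first the tests that would be run if no mistake were ever made. In these, $S_i$ is either a singleton in $H_0$ or the first $4^i$ elements of some $H_i^j$. This family of tests is $\mathcal F_1$-measurable and has at most $n^3$ members. By Lemma~\ref{lem:true}, w.h.p.\ none of them rejects a vertex of the right spin. By Lemma~\ref{lem:false}, and since $1/\lceil\ell\rceil!\le n^{-10}$, w.h.p.\ none accepts a vertex of a wrong spin.

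On this event, induction and Lemma~\ref{lem:regular}(b) give $L_i=H_i^{\sigma_u}$ for all $i\ge1$. Every community contains a starting vertex $u$, again by Lemma~\ref{lem:regular}(b).
\end{proof}

\section{From the hubs to all vertices}\label{sec:all}

Let $S^j$ be the first $4^I$ elements of $H_I^j$, and take $x=x_I$ from now on. By Proposition~\ref{prop:cascade}, the algorithm w.h.p.\ knows these sets up to a permutation of the spins. We suppress that permutation.

Put $k_0=\lceil2/\eta\rceil$. Say that $v\in V_1\setminus H_I$ is \emph{linked to $j$} if there are $k_0$ disjoint short paths from $v$ to $S^j$. If $v$ is linked to exactly one $j$, we \emph{label} it $j$.

Links can be found in polynomial time by colour coding \cite{AYZ}. Colour $V_0$ uniformly at random with $k_0$ colours, and search for one short path in each colour. A given link is detected with probability at least $k_0^{-k_0(r+1)}=n^{-O(1)}$. Polynomially many repetitions detect all links w.h.p.

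Call a vertex \emph{bad} if it is linked to a spin other than its own.

\begin{lemma}\label{lem:link}
There are w.h.p.\ only $o(n)$ bad vertices. Moreover, there is $c_0>0$ with the following property. Condition as in Lemma~\ref{lem:growth}. Let $U\subset V_1\setminus H_I$ and $F\subset V_0$ have at most $\ell^2$ elements each. Suppose that no pair inside $V_0\setminus F$, or between $V_0\setminus F$ and $U\cup H_I$, has been examined. Then the number of vertices of $U$ linked to their own spin stochastically dominates $\mathrm{Bin}(|U|,c_0)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:false}, a vertex of weight at most $x_I$ is bad with probability at most $q\cdot q^{-\eta k_0}\le1/q$. There are w.h.p.\ only $o(n)$ heavier vertices.

For the second claim, treat the vertices $v\in U$ one at a time. With probability bounded below, $v$ has $k_0$ neighbours in the unused part of $\Gamma_{\sigma_v}\setminus F$. Apply Lemma~\ref{lem:growth} to each of these in turn, with $m=\phi_{\min}\ge x_I\ell^{-9/2}$. Each time, exclude $F$, all vertices used earlier, and the other starting vertices. Each exploration succeeds with conditional probability bounded below. In total they use $O(\ell^2Nn^{-c})=o(N)$ vertices. So $v$ is linked to $\sigma_v$ with probability at least some $c_0>0$, whatever happened before.
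\end{proof}

It remains to treat the unlabelled vertices. Fix $R$. For an unlabelled vertex $o$, look at the edges incident to vertices at distance less than $R$ from $o$. If they form a tree, group the labelled vertices at depth $R$ by label, and let $\Sigma'$ be the union of the hulls of the groups. Use \eqref{eq:pi} to find a maximizer $\widehat s$ of $\pi_{\Sigma'}$ over $\Sigma'$, with $\widehat s=o$ if $o\in\Sigma'$. Give $o$ the label of a group whose hull contains $\widehat s$. In all other cases give $o$ an arbitrary spin. This defines $\widehat\sigma$.

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Split $V_1\setminus H_I$ into groups of size $\lfloor\ell^2\rfloor$, discarding a remainder. By Lemma~\ref{lem:link} and a union bound, w.h.p.\ a fraction at least $c_0/2$ of every group is linked to its own spin. Only $o(n)$ vertices are bad. So w.h.p.\ at least $c_0\delta n/3$ vertices are labelled correctly, and $\widehat\sigma$ is positively correlated with $\sigma$.

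For the accuracy, let $o$ be a uniform vertex. W.h.p.\ there is no bad vertex and no hub within distance $R$ of $o$. Indeed, there are $o(n)$ such vertices. For fixed $M$, those whose $R$-ball has at most $M$ vertices lie within distance $R$ of only $o(n)$ vertices. If any other one lies within distance $R$ of $o$, then the $2R$-ball of $o$ has more than $M$ vertices. By Lemma~\ref{lem:coupling}, this is unlikely for large $M$.

Now replace $G$ by $\widetilde G$. W.h.p.\ distinct open clusters of $T_R$ have distinct spins and all labels in $T_R$ are correct. Then $\Sigma'\subset\Sigma_R$, and $\widehat\sigma_o=\sigma_o$ whenever $o$ is joined to $\widehat s$ by an open path. The set $\Sigma'$ depends only on the graph and on the algorithm's randomness. By \eqref{eq:indep}, \eqref{eq:pR} and Lemma~\ref{lem:stable},
\begin{equation}\label{eq:acc}
\P(\widehat\sigma_o=\sigma_o)\ge p_R-2\,\P(\mathcal E)-o(1),
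\end{equation}
where $\mathcal E$ is the event that $o$ is joined to a visible vertex of $\Sigma_R$ that does not lie in $\Sigma'$. We show that $\limsup_n\P(\mathcal E)\to0$ as $R\to\infty$.

If the open cluster of $o$ in $T$ is finite, it does not reach depth $R$ for large $R$, and $\mathcal E$ does not occur. If it is infinite, it a.s.\ has a first vertex $s^*$ with two children in the cluster whose open subtrees are infinite. The generation sizes of these subtrees tend to infinity. For large $R$, the finite branches above $s^*$ have died out, so $s^*$ is the visible vertex joined to $o$. Also, for any fixed $M$ and large $R$, each of the two subtrees has at least $M$ vertices at depth $R$. If each contains a labelled vertex at depth $R$, then $s^*\in\Sigma'$.

Pick $M$ vertices at depth $R$ in one of the subtrees. Their names are uniform, so each lies in $V_1$ with probability $\delta+o(1)$, asymptotically independently. Apply Lemma~\ref{lem:link} to those in $V_1$, with $F=T_R\cap V_0$. This is allowed, since the tree only determines pairs that contain an interior vertex. The probability that none of the $M$ vertices is labelled is at most $(1-c_0\delta)^M+o(1)$.

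Taking first $M$ and then $R$ large, \eqref{eq:acc} gives $\liminf\E\agr(\widehat\sigma)\ge p^*-\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogap}]
Choose $\theta>0$ so small that $\lambda_2\rho^\theta>1$. On $[1,n]$ we have $x^2\bar\nu(x)\ge c\ell^{-A}$, so \eqref{eq:tail} holds once $q$ exceeds a large power of $\ell$. If $\theta$ is small enough, $y^2=Nq^{-\theta}$ is at least a positive power of $n$. Theorem~\ref{thm:alg} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}(i)]
Choose $\theta\in(\theta^*,(1-\chi)/\chi)$ with $\lambda_2\rho^\theta>1$. Then $y=n^{(1-\chi-\theta\chi)/2+o(1)}$ has a positive exponent. On $[1,y]$ we have $x^2\bar\nu(x)\ge y^{2-\beta-o(1)}$. So \eqref{eq:tail} holds if $(\beta-2)(1-\chi-\theta\chi)/2<\theta\chi$, and this is equivalent to $\theta>\theta^*$.
\end{proof}

\section{No low-degree correlation below the threshold}\label{sec:low}

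We deduce Theorem~\ref{thm:phase}(ii) from a statement for deterministic weights.

\begin{proposition}\label{prop:low}
Fix $\theta\in[0,1]$ with $\lambda_2\rho^\theta<1$, and fix $\varepsilon>0$. Consider the model on at most $n$ vertices, including $1$ and $2$, with edge probabilities still scaled by $1/n$ and with parameters $d+o(1)$ and $\rho+o(1)$. Suppose that the weights are deterministic and satisfy
\[
\sum_v\phi_v^2\le n(\Phi^{(2)}+o(1)),\qquad\max_v\phi_v\le h,\qquad q^{1+\theta}h^2\le n^{1-\varepsilon}.
\]
Then every polynomial $f$ of degree at most $D=n^{\varepsilon/22}$ satisfies $\E[fX]^2\le C\phi_1\phi_2\,\E[f^2]/n$.
\end{proposition}

To lighten the notation, we write $d$ and $\rho$ for the actual parameters. Note that $P_e=O(n^{-\varepsilon})$ for every pair $e$. Let $A_e$ indicate that $e$ is an edge. For a set $F$ of pairs, put $P^F=\prod_{e\in F}P_e$ and
\[
\mathcal R(F)=\frac{\E[XP^F]}{\E[P^F]},\qquad
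\gamma(F)=\sum_{F'\subset F}(-1)^{|F\setminus F'|}\mathcal R(F'),\qquad
\mathcal Z(F)=\E\prod_{e\in F}(1+\rho Y_e).
\]
Here $Y_{uv}=q\one\{\sigma_u=\sigma_v\}-1$, as before. Thus $\mathcal R(F)$ is the conditional mean of $X$ given that all pairs in $F$ are edges.

\begin{lemma}\label{lem:dual}
If $f$ has degree at most $D$, then
\[
\E[fX]^2\le\E[f^2]\sum_{|F|\le D}\gamma(F)^2\,\E\prod_{e\in F}\frac{P_e}{1-P_e}.
\]
\end{lemma}

Call $F$ \emph{relevant} if it is a connected graph that contains $1$ and $2$ and has no leaves other than these. Its \emph{branch vertices} are $1$, $2$ and the vertices of degree at least three. They cut $F$ into \emph{segments}: paths, possibly closed, with no branch vertex in their interior. We write $\cyc$ for the cycle rank of a multigraph.

\begin{lemma}\label{lem:coeff}
If $F$ is not relevant, then $\gamma(F)=0$. If $F$ is relevant and has $m$ segments, then
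\[
\gamma(F)^2\mathcal Z(F)\le(Cm^2)^m\big(\rho^{|F|}q^{\cyc(F)}\big)^{1+\theta}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
Put $\xi_e=(A_e-P_e)/(1-P_e)$. Given the spins, these variables are independent and centred, with $\E[A_e\xi_e\mid\sigma]=P_e$ and $\E[\xi_e^2\mid\sigma]=P_e/(1-P_e)$. Let
\[
\Psi=\sum_{|F'|\le D}\gamma(F')\prod_{e\in F'}\xi_e .
\]
For $|F|\le D$, M\"obius inversion gives
\[
\E\Big[\Psi\prod_{e\in F}A_e\Big]=\sum_{F'\subset F}\gamma(F')\,\E[P^F]=\E[XP^F]=\E\Big[X\prod_{e\in F}A_e\Big].
\]
Hence $\E[fX]=\E[f\Psi]$. The terms of $\Psi$ are orthogonal, and the Cauchy--Schwarz inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coeff}]
Write $1+tY_e=(1-t)+tq\one_e$, where $\one_e$ indicates that the ends of $e$ have equal spins. For any multigraph $\omega$,
\begin{equation}\label{eq:FK}
\E\prod_{e\in\omega}q\one_e=q^{\cyc(\omega)},\qquad
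\E\Big[X\prod_{e\in\omega}q\one_e\Big]=\Big(1-\frac1q\Big)q^{\cyc(\omega)}\one\{1\leftrightarrow2\text{ in }\omega\}.
\end{equation}
So $\mathcal R$ is unchanged by deleting an edge that ends in a leaf other than $1$ or $2$. It is also unchanged by deleting an edge from a component that does not contain both $1$ and $2$. Together with $\mathcal R(\varnothing)=0$, this gives the first claim.

Now let $F$ be relevant, with segments of lengths $r_1,\dots,r_m$. A partly present segment has the same effect on $\mathcal R$ as an absent one. By \eqref{eq:series}, a fully present segment acts as a single edge with factor $1+\rho^{r_i}Y$. View $\omega\subset[m]$ as a multigraph on the branch vertices, and put
\[
w(\omega)=q^{\cyc(\omega)}\prod_{i\in\omega}\frac{\rho^{r_i}}{1-\rho^{r_i}}.
\]
For $s\in[0,1]^m$, write $s^\omega=\prod_{i\in\omega}s_i$ and
\[
Z(s)=\sum_\omega s^\omega w(\omega),\qquad M(s)=\sum_{\omega:\,1\leftrightarrow2}s^\omega w(\omega).
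\]
Let $\Delta_i$ denote the value at $s_i=1$ minus the value at $s_i=0$. By \eqref{eq:FK},
\begin{equation}\label{eq:diff}
\gamma(F)=(1-1/q)\,\Delta_1\cdots\Delta_m(M/Z).
\end{equation}

Cycle rank is supermodular, so
\begin{equation}\label{eq:lattice}
w(\omega)w(\omega')\le w(\omega\cup\omega')w(\omega\cap\omega').
\end{equation}
Let $\omega^*$ maximize $w$. Put $w^*=w(\omega^*)$, $\bar w=w([m])$ and $B=[m]\setminus\omega^*$. For $\omega\supset B$, inequality \eqref{eq:lattice} gives $w(\omega)\le(\bar w/w^*)\,w(\omega\setminus B)$. Writing $\partial_B$ for the mixed derivative in the variables of $B$, we obtain
\begin{equation}\label{eq:dB}
\partial_BZ\le(\bar w/w^*)\,Z .
\end{equation}

For $s\in(0,1]^m$, let $\mu_s(\omega)=s^\omega w(\omega)/Z(s)$. Then $\partial_{B'}Z/Z=\mu_s(\omega\supset B')/s^{B'}$ for every $B'$. By \eqref{eq:lattice} and the FKG inequality \cite{FKG}, increasing events are positively correlated under $\mu_s$. So if $B$ is the disjoint union of $B_0,\dots,B_k$, then
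\begin{equation}\label{eq:fkg}
\prod_{i=0}^k\frac{\partial_{B_i}Z}{Z}\le\frac{\partial_BZ}{Z}\le\frac{\bar w}{w^*}.
\end{equation}
By continuity this holds on all of $[0,1]^m$. The product and chain rules give
\[
\partial_B\frac MZ=\sum(-1)^k\,\frac{\partial_{B_0}M}{Z}\prod_{i=1}^k\frac{\partial_{B_i}Z}{Z}.
\]
The sum is over ordered partitions $(B_0,\dots,B_k)$ of $B$ in which only $B_0$ may be empty. There are at most $(m+1)^m$ of them, and $0\le\partial_{B_0}M\le\partial_{B_0}Z$. By \eqref{eq:fkg}, $|\partial_B(M/Z)|\le(m+1)^m\bar w/w^*$.

In \eqref{eq:diff}, write the differences indexed by $B$ as an integral of $\partial_B(M/Z)$, and expand the other differences. This gives
\[
|\gamma(F)|\le2^m(m+1)^m\,\bar w/w^*.
\]
We also have $\mathcal Z(F)\le Z(1,\dots,1)\le2^mw^*$, and $w^*\ge\max(1,\bar w)\ge\bar w^{1-\theta}$. Therefore
\[
\gamma(F)^2\mathcal Z(F)\le8^m(m+1)^{2m}\,\bar w^{1+\theta}.
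\]
Since $\bar w\le(1-\rho)^{-m}\rho^{|F|}q^{\cyc(F)}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
Let $F$ be relevant with cycle rank $g$. It has $|F|-g-1$ vertices other than $1$ and $2$, and
\[
(\deg1-1)+(\deg2-1)+\sum_{v\ne1,2}(\deg v-2)=2g .
\]
So it has at most $2g+2$ branch vertices, and $m\le3g+1$ segments.

The shape of $F$ is specified by a connected multigraph with $m$ edges and two marked vertices, together with the $m$ segment lengths. There are at most $(m+1)^{2m+1}$ such multigraphs. For a fixed shape, summing over the placements of its vertices gives
\[
\sum_F\prod_{uv\in F}\frac{d\phi_u\phi_v}n\le\phi_1\phi_2\,h^{2g}\big(n(\Phi^{(2)}+o(1))\big)^{|F|-g-1}\Big(\frac dn\Big)^{|F|}.
\]
Moreover, $\E[P^F]=\mathcal Z(F)\prod_{uv\in F}(d\phi_u\phi_v/n)$ and $(1-P_e)^{-1}=1+o(1)$. By Lemma~\ref{lem:coeff}, this shape contributes to the sum in Lemma~\ref{lem:dual} at most
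\[
\frac{C\phi_1\phi_2}n\,(Cm^2)^m\Big(\frac{Cq^{1+\theta}h^2}{n}\Big)^g\big(\lambda_1\rho^{1+\theta}+o(1)\big)^{|F|}.
\]
As $\lambda_1\rho^{1+\theta}=\lambda_2\rho^\theta<1$, summing over the segment lengths costs a factor $C^m$. For $g\ge1$ we have $m\le4g$. The whole sum is therefore at most
\[
\frac{C\phi_1\phi_2}n\Big(1+\sum_{1\le g\le D}\big(Cg^{21}n^{-\varepsilon}\big)^g\Big)\le\frac{C\phi_1\phi_2}n .\qedhere
\]
\end{proof}

A few communities contain hubs much heavier than $N^{1/\beta}$. We deal with them by revealing them.

\begin{proof}[Proof of Theorem \ref{thm:phase}(ii)]
Choose $0<\theta<\min(\theta^*,1)$ with $\lambda_2\rho^\theta<1$, and put $h=N^{1/\beta}n^\varepsilon$. Since $\theta<\theta^*$, for small $\varepsilon$ we have
\[
q^{1+\theta}h^2/n=q^\theta N^{2/\beta-1}n^{2\varepsilon}\le n^{-\varepsilon}.
\]
Call a vertex \emph{heavy} if its weight exceeds $h$. The expected number of heavy vertices is $qn^{-\varepsilon\beta+o(1)}$. So the following event $\mathcal W$, which depends only on the weights, holds w.h.p.: there are at most $qn^{-\varepsilon}$ heavy vertices, $\sum_v\phi_v^2\le n(\Phi^{(2)}+o(1))$, and $\phi_1,\phi_2\le\ell$.

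Let $J$ be the set of spins of heavy vertices. Let $\mathcal G$ be generated by the weights, the set of vertices with spin in $J$, their spins, and all edges incident to them. Given $\mathcal G$, the other spins are independent and uniform on $q'=q-|J|$ values. On $\mathcal W$ we have $q'\sim q$. The other vertices then form a model with $q'$ communities and the same $a$ and $b$, that is, with parameters $d+o(1)$ and $\rho+o(1)$.

Let $\mathcal A=\mathcal W\cap\{\sigma_1,\sigma_2\notin J\}$, which is $\mathcal G$-measurable. On $\mathcal A$, Proposition~\ref{prop:low} applies conditionally on $\mathcal G$ to $\one\{\sigma_1=\sigma_2\}-1/q'$. This variable differs from $X$ by $o(1/q)$. Hence
\[
|\E[fX\one_{\mathcal A}]|\le\big(C\ell/\sqrt n+o(1/q)\big)\sqrt{\E[f^2]}=o(q^{-1/2})\sqrt{\E[f^2]} .
\]

On $\mathcal W$ the vertices $1$ and $2$ are not heavy, so their spins are independent of $J$ given the weights. Therefore
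\[
\E[X^2\one_{\mathcal A^c}]\le\frac1{q^2}+\frac{\P(\mathcal W^c)+n^{-\varepsilon}}q=o(1/q).
\]
By the Cauchy--Schwarz inequality, $\mathcal A^c$ also contributes $o(q^{-1/2})\sqrt{\E[f^2]}$. Since $\E[X^2]\sim1/q$, the proof is complete.
\end{proof}

\end{document}
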